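\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Barrier energy in spin glasses: a square-root bound in the plane and the exact growth on the hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, with probability tending to one, the Ising spin glass on the $L\times L$ square lattice can be carried from any configuration to any ground state by single spin flips over a barrier of order at most $L^{1/2}(\ln L)^{3/2}$. The barrier exponent therefore obeys $\psi\le 1/2$ in two dimensions, well below the surface bound $d-1=1$. The same power bounds the barrier for flipping a droplet, and the logarithm of the relaxation time at every fixed temperature. On the Migdal-Kadanoff hierarchical lattice we prove that the barrier equals $c_dL^{d-1}$, with an explicit constant $c_d$, up to an error of order $L^{(d-1)/2}\ln L$ in every dimension $d\ge2$.
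\end{abstract}

\maketitle

A spin glass at low temperature $T$ relaxes by the activated reversal of ever larger domains. In droplet theory \cite{fh} a domain of linear size $l$ has an energy of order $l^\theta$, but the barrier on the way to it is of order $l^\psi$. The time needed to reverse it grows as
\begin{equation}
\ln t\sim l^{\psi}/T .
\end{equation}
Fisher and Huse gave the range $\theta\le\psi\le d-1$, whose upper end comes from pushing a flat wall through the domain. For the Migdal-Kadanoff (MK) hierarchical lattice, Drossel and Moore \cite{dm} found a lower bound proportional to $L^{d-1}$, with a coefficient evaluated numerically at finite $d$. Bhattacharyay \cite{bh} repeated their optimization with renormalized bonds and obtained a lower bound growing as $L^\theta$. He also argued that an embedded domain can be shrunk over a barrier independent of its size. For the square lattice, very small samples gave $\psi\approx0.9$ \cite{gcb}, optimized walls at $L\le40$ gave the numerical window $0.25<\psi<0.54$ \cite{ahm}, and the value $\psi\approx0.637$ has been conjectured \cite{mg}. To our knowledge nothing better than $\psi\le1$ has been proved there.

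We consider the Hamiltonian
\begin{equation}
H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j,\qquad \sigma_i=\pm1,
\end{equation}
and paths of single spin flips. Take first the $L\times L$ square lattice, $L\ge3$, with free boundaries or periodic in one direction. The couplings are independent, and either standard Gaussian or $\pm1$ with equal probability. A droplet is a connected set of spins with a nonempty connected complement. We prove three statements, in which $C$ denotes absolute constants.

(i) Fix an $l\times l$ box, $2\le l\le L$. With probability at least $1-Cl^{-5}$, every droplet in the box can be reversed, starting from any ground state, so that the energy never exceeds its final value by more than $Cl^{1/2}(\ln l)^{3/2}$.

(ii) With probability at least $1-CL^{-5}$, every configuration can be carried to every ground state so that the energy never exceeds its initial value by more than
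\begin{equation}\label{main}
C\,L^{1/2}(\ln L)^{3/2}.
\end{equation}
This includes the reversal of a ground state, which is the barrier studied in \cite{gcb,ahm}. Thus $\psi\le1/2$.

(iii) For each $\beta=1/T$, with probability at least $1-CL^{-5}$, the relaxation time (inverse spectral gap) of heat-bath dynamics satisfies
\begin{equation}\label{mainT}
\ln t_{\rm rel}\le C\left[(\ln L)^2+\beta L^{1/2}(\ln L)^{3/2}\right].
\end{equation}

We then turn to the MK lattice with standard Gaussian couplings and prove that the barrier $B_L$ of Refs.~\cite{dm,bh} satisfies
\begin{equation}\label{mainMK}
\overline{\left|B_L-c_dL^{d-1}\right|}\le C_d\,L^{(d-1)/2}\ln L
\end{equation}
for every integer $d\ge2$. The bar denotes the disorder average, and $c_d>0.33$ is given in Eq.~(\ref{cd}).

Let us begin with the problem of shrinking a domain. For the moment the couplings are arbitrary real numbers, and the $N\ge4$ spins sit on the vertices of a simple triangulation of the sphere with coordination numbers at most $z$. We use the dual graph $\Gamma$, as in the matching approach to ground states \cite{bieche}. It has $2N-4$ vertices, all of degree three. Its $3N-6$ edges are identified with the bonds. Its faces are the spins, and each is bounded by a cycle of at most $z$ edges.

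For a set $A$ of spins, the wall $\delta A$ is the set of bonds between $A$ and its complement. For a set $X$ of edges, $\partial X$ is the set of vertices of $\Gamma$ at which $X$ has odd degree. We call $X$ even if $\partial X=\emptyset$, and write $\oplus$ for the symmetric difference. Put $x_e=-1$ on $X$ and $x_e=1$ elsewhere, and define
\begin{gather}
E(X)=-\sum_eJ_ex_e,\qquad w(X)=e^{-\beta E(X)},\nonumber\\
E_S=\min_{\partial X=S}E(X),\qquad Z_S=\sum_{\partial X=S}w(X).
\end{gather}
The wall of a spin configuration is the wall of its set of down spins. Each even set $X$ is the wall of exactly two configurations $\pm\sigma$, and $H(\sigma)=E(X)$. For two vertices $u,v$, the quantities $E_{uv}$ and $2Z_{uv}$ are the ground-state energy and partition function after the couplings on a path from $u$ to $v$ have been reversed. They describe the system with a pair of frustration defects inserted.

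A \emph{domain} is a set $\Omega$ of spins whose wall is a single cycle. Equivalently, $\Omega$ and its complement are nonempty and connected. The faces of a domain form a closed disc. Suppose we are given a family of simple paths in $\Gamma$, called \emph{segments}, which contains every single edge and is closed under taking subpaths. Segments may be arbitrarily long and may cross each other in any way. All our planar results rest on the following sweeping property.

\emph{Suppose that $\delta\Omega$ is a concatenation of at most $4z$ segments, and that every interior vertex of the disc $\Omega$ is joined to $\delta\Omega$ by a segment. Then the spins of $\Omega$ can be ordered so that, for every initial set $A$ of the order, $\delta A$ is a union of at most}
\begin{equation}\label{k}
k=16z\log_2(2|\Omega|)
\end{equation}
\emph{edge-disjoint segments lying in the closed disc.}

To prove it, call a domain contained in $\Omega$ good if its wall is given as a concatenation of $m\le4z$ segments $I_1,\dots,I_m$. A chord is a path with distinct end points on the wall that otherwise runs through the interior. We first show that a good domain with more than one spin can be cut by a chord into two good domains. The segments of the two parts will be pieces of the $I_j$ and pieces of the chord.

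If $m\le3z$, take a face of the domain with an edge on the wall. It is not the only face, so its boundary also has an interior edge, and hence contains a chord of at most $z-1$ edges. Each arc of the wall between the ends of this chord consists of at most $m+1$ pieces. Both parts then have at most $m+z\le4z$ segments.

If $m>3z$, give the label $j\in\mathbb Z_m$ to all vertices of $I_j$ except its last one. From each interior vertex $v$, follow its segment towards $\delta\Omega$ until it first meets the wall of the present domain, at $\hat v$. Call this path $R_v$ and give $v$ the label of $\hat v$. For $v$ on the wall let $\hat v=v$, with $R_v$ trivial.

Suppose the labels at the ends of every edge were within cyclic distance $3$. Each directed edge would then carry a well-defined increment in $\{-3,\dots,3\}$. The sum of the increments around a face is a multiple of $m$ and has modulus at most $3z<m$, so it vanishes. Adding over all faces shows that the sum around the wall vanishes. But that sum is $m$. Hence some edge $uv$, necessarily an interior one, has labels at cyclic distance at least $4$.

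If $R_u$ and $R_v$ are disjoint, they form a chord together with $uv$. Otherwise follow $R_u$ backwards from $\hat u$ until it first meets $R_v$, and then follow $R_v$ to $\hat v$. In both cases we get a chord of at most three segments from $\hat u$ to $\hat v$. Each arc of the wall between these points consists of at most $m-3$ pieces, so both parts are good.

Now cut repeatedly until only single spins remain, and always sweep the smaller part first. Let $A$ be the set of spins preceding a spin $i$, and let $\Omega=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_r=\{i\}$ be the parts containing $i$. Then $A$ is the union of the sets $\Omega_{j-1}\setminus\Omega_j$ over those steps at which $\Omega_j$ is swept second. Every other step at least halves the size, so the contributing steps form at most $\log_2(2|\Omega|)$ runs of consecutive steps. A run from $\Omega_a$ to $\Omega_b$ contributes $\Omega_a\setminus\Omega_b$, whose wall is $\delta\Omega_a\oplus\delta\Omega_b$. Therefore $\delta A$ is the symmetric difference of at most $k/2$ segments.

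By construction, a segment of a later $\Omega_j$ either lies within a segment of an earlier one or has no edge on the wall of that earlier one. Any two of our segments are thus nested or edge-disjoint. A maximal one containing $q$ of them, itself included, is cut by their end points into fewer than $2q$ subpaths. Each subpath lies entirely in $\delta A$ or has no edge in it. This leaves at most $k$ edge-disjoint segments and proves the sweeping property.

We apply it first at $T=0$. Let $X$ be the wall of a ground state. The cost
\begin{equation}
\kappa(Q)=E(X\oplus Q)-E(X)=2\sum_{e\in Q}J_ex_e
\end{equation}
is additive over disjoint edge sets and is nonnegative on even sets. For a domain $\Omega$, let $D$ be the maximum of $|E_{uv}-E_\emptyset|$ over pairs of vertices of its closed disc, and let $J_*$ be the largest $|J_e|$ in that disc. Every path with both ends in the disc has $\kappa\ge-D$.

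Fix a vertex $o$ on $\delta\Omega$. For each interior vertex $v$, let $X_v$ attain $E_{vo}$. The set $X\oplus X_v$ has cost at most $D$, and it is the disjoint union of a simple path $P_v$ from $v$ to $o$ and an even set. So $\kappa(P_v)\le D$. A subpath of $P_v$ with both ends in the disc is obtained by deleting at most two paths, each of cost at least $-D$. Its cost is therefore at most $3D$.

Take as segments the single edges, the subpaths of the $P_v$ and the arcs of $\delta\Omega$, and sweep. Suppose $j\ge1$ of the segments making up $\delta A$ are arcs of $\delta\Omega$. The rest of $\delta\Omega$ consists of at most $j$ paths, so these arcs together cost at most $\kappa(\delta\Omega)+jD$. The same bound holds for $j=0$, since $\kappa(\delta\Omega)\ge0$. Every other segment costs at most $3D$ or $2J_*$. Throughout the sweep, then,
\begin{equation}\label{zero}
\kappa(\delta A)\le\kappa(\delta\Omega)+k\,(3D+2J_*).
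\end{equation}

One low path does not control thermal motion, because the entropy of the states along it also matters. We now treat $T>0$. Let $\pi$ be the Gibbs measure and let each spin be updated at rate one. Then $t_{\rm rel}=\sup_f{\rm Var}_\pi f/\mathcal D(f)$, where
\begin{equation}
\mathcal D(f)=\sum_{\{\eta,\eta'\}}\frac{\pi(\eta)\pi(\eta')}{\pi(\eta)+\pi(\eta')}\,[f(\eta)-f(\eta')]^2
\end{equation}
and the sum runs over pairs differing by one flip. From here on $D$ and $J_*$ are maxima over all of $\Gamma$, and $k=16z\log_2(2N)$. Put
\begin{gather}
M=\max_{u\ne v}\max\left(\frac{Z_{uv}}{Z_\emptyset},\frac{Z_\emptyset}{Z_{uv}}\right),\nonumber\\
\Xi=\left(96N^5M^3e^{2\beta J_*}\right)^k .
\end{gather}
We shall show that, for arbitrary couplings,
\begin{equation}\label{trel}
t_{\rm rel}\le6N^3\,\Xi .
\end{equation}

The basic move is that of Jerrum and Sinclair \cite{js} (see also \cite{worm}). If $Q\subset X\oplus X'$, then replacing $(X,X')$ by $(X\oplus Q,X'\oplus Q)$ preserves both $w(X)w(X')$ and $X\oplus X'$. As a first use, let $\partial X=S$, $\partial X'=\emptyset$ and $u\in S$. Let $Q$ be a path in $X\oplus X'$ from $u$ to another vertex of $S$, chosen by a rule that depends only on $X\oplus X'$. The exchange is injective, so $Z_SZ_\emptyset\le\sum_{v\in S\setminus\{u\}}Z_{S\setminus\{u,v\}}Z_{uv}$. By induction,
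\begin{equation}\label{multi}
Z_S\le(2NM)^{|S|/2}Z_\emptyset .
\end{equation}

Fix a spin $i_0$ and a vertex $o$ of its face. Let $X$ and $Y$ be the walls of two Gibbs samples. For each $v\ne o$, draw $X_v$ with $\partial X_v=\{v,o\}$ and probability $w(X_v)/Z_{vo}$. All these replicas are independent, and we write $X_o=Y$. As segments we now take the single edges, and the simple paths in any $X\oplus X_v$ whose inner vertices have degree two in $X\oplus X_v$.

Since $\Gamma$ is cubic, every arc of a cycle of $X\oplus Y$ is a segment. So is a simple path from $v$ to $o$ in $X\oplus X_v$, and such a path always exists. The vertex $o$ is never interior to a domain that omits $i_0$. The sweeping property therefore applies to any such domain that is bounded by a cycle of $X\oplus Y$ or by the wall of $i_0$. The estimate we need is the following.

\emph{For every fixed even set $W$, the probability that $X\oplus W$ is a union of at most $k$ edge-disjoint segments is at most $\Xi\,w(W)/Z_\emptyset$.}

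Describe a segment by its first directed edge, its last vertex, and either the index $v$ of its replica or a mark declaring it a single edge. There are fewer than $24N^3$ descriptions, and hence at most $(24N^3)^k$ lists of at most $k$ of them. Fix a list, and consider the event that it describes edge-disjoint segments with union $Q=X\oplus W$. This event involves only $X$ and the replicas named in the list.

Let $Q_v$ be the union of the $k_v\ge1$ segments carrying the index $v$, and put $X_v'=X_v\oplus Q_v$. Exchanging $Q_v$ between $X$ and $X_v$ preserves the product of weights. Each marked edge changes it by a factor of at most $e^{2\beta J_*}$. Hence
\begin{equation}\label{swap}
w(X)\prod_vw(X_v)\le e^{2k\beta J_*}\,w(W)\prod_vw(X_v').
\end{equation}

The map $(X,(X_v))\mapsto(X_v')$ is injective on our event. Indeed, $Q$ is an even subgraph of a cubic graph. At an inner vertex of a segment with index $v$, it therefore contains only the two edges of that segment. At such a vertex $W\oplus X_v'=X\oplus X_v\oplus Q\oplus Q_v$ agrees with $X\oplus X_v$, and so has degree two. Each segment can thus be retraced in $W\oplus X'_v$ from its first edge to its last vertex. This recovers $Q$ and the $Q_v$, and with them $X$ and the $X_v$.

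The sets $S_v=\partial X_v'$ are fixed by the list, and $|S_v|\le2+2k_v\le4k_v$. Summing Eq.~(\ref{swap}) and using Eq.~(\ref{multi}), we find that the event has probability at most
\begin{equation}
e^{2k\beta J_*}\frac{w(W)}{Z_\emptyset}\prod_v\frac{Z_{S_v}}{Z_{\partial X_v}}
\le\left(4N^2M^3e^{2\beta J_*}\right)^k\frac{w(W)}{Z_\emptyset}.
\end{equation}
A sum over the lists proves the estimate.

We can now join two independent Gibbs samples $\sigma$ and $\tau$, with walls $X$ and $Y$, by a random path. The set $X\oplus Y$ consists of at most $(2N-4)/3$ disjoint cycles, which we order by a fixed rule. For each cycle in turn, sweep the side of it that omits $i_0$, using fresh replicas $X_v$, and then exchange that cycle between $X$ and $Y$. For each $j$, the exchange of the first $j$ cycles (of all cycles, if there are fewer) is a weight-preserving involution. The current pair of walls therefore always has the original law, and the estimate applies to every sweep. After the last cycle we are at $\pm\tau$. If we are at $-\tau$, we sweep all spins other than $i_0$ and then flip $i_0$.

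This path has at most $N$ sweeps and at most $N^2$ steps. A given sweep visits a configuration $\eta$ at most once, and does so with probability at most $2\Xi\pi(\eta)$. Including the final state, the mean number of visits to $\eta$ is at most $3N\Xi\pi(\eta)$. The mean number of steps between $\eta$ and $\eta'$ is then at most $6N\Xi\min[\pi(\eta),\pi(\eta')]$. The variance of $f$ is half the mean of $[f(\sigma)-f(\tau)]^2$, so the Cauchy-Schwarz inequality along the path gives ${\rm Var}_\pi f\le6N^3\Xi\,\mathcal D(f)$. This is Eq.~(\ref{trel}).

A bound for all metastable states follows by a standard test function \cite{hs}. Let $\Phi$ be the smallest peak energy of a path from a configuration $\tau$ to a ground state $\sigma$, and suppose $\Phi>H(\tau)$. Let $f$ be the indicator of the set of states reachable from $\tau$ with energy always below $\Phi$. With $Z=2Z_\emptyset$ we have
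\begin{gather*}
\mathcal D(f)\le N2^Ne^{-\beta\Phi}/Z,\\
{\rm Var}_\pi f\ge\pi(\tau)\pi(\sigma)\ge2^{-N}e^{-\beta H(\tau)}/Z .
\end{gather*}
Thus $t_{\rm rel}\ge e^{\beta[\Phi-H(\tau)]}/(N4^N)$. Let $\beta\to\infty$ at fixed couplings in Eq.~(\ref{trel}). Since $\beta^{-1}\ln M\to D$, we obtain
\begin{equation}\label{depth}
\Phi-H(\tau)\le k\,(3D+2J_*).
\end{equation}

The disorder enters only now, through the familiar gauge argument for domain-wall energies \cite{fh,aw}. Let $F(J)$ be a ground-state energy or a free energy, so that $|F(J)-F(J')|\le\sum_e|J_e-J'_e|$. Let $J^\gamma$ be $J$ with the signs reversed on a fixed set $\gamma$ of random bonds. Given the other couplings, $F(J^\gamma)-F(J)$ is odd in the couplings on $\gamma$, so it has mean zero. It is also $2|\gamma|^{1/2}$-Lipschitz in them, and it changes by at most $4$ when one $\pm1$ coupling is reversed. The Gaussian concentration inequality and the bounded-differences inequality \cite{blm} give, for the two distributions respectively,
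\begin{equation}\label{conc}
{\rm Prob}\left(|F(J^\gamma)-F(J)|>t\right)\le2e^{-t^2/(8|\gamma|)}.
\end{equation}

The lattice that is periodic in one direction is a cylinder, and free boundaries correspond to zero couplings along one seam. Add parallel diagonals to all plaquettes, and close each end of the cylinder by a zigzag of chords. Give all added bonds zero coupling. The result is a simple triangulation with $N=L^2$ and $z\le6$, in which every droplet is a domain.

At most $6l^2$ triangles touch a given $l\times l$ box. Any two of them are joined by a dual path that crosses at most $8l$ random bonds. To see this, follow a lattice path of fewer than $2l$ spins and pass around each spin, crossing at most four such bonds each time. Take $t=24(l\ln l)^{1/2}$ in Eq.~(\ref{conc}) and sum over the at most $18l^4$ pairs. Outside an event of probability $36l^{-5}$, all the corresponding $|E_{uv}-E_\emptyset|$ are at most $t$. The same statement holds for $\beta^{-1}|\ln(Z_{uv}/Z_\emptyset)|$. The probability that a coupling touching the box exceeds $t$ in modulus is at most $8l^2e^{-t^2/2}$. Equation~(\ref{zero}) now gives (i). With $l=L$, Eq.~(\ref{depth}) gives (ii) and Eq.~(\ref{trel}) gives (iii).

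We turn to the hierarchical lattice. Put $b=2^{d-1}$ and let $\Lambda_0$ be one bond. The lattice $\Lambda_{j+1}$ joins two end spins by $b$ parallel bridges, each made of two copies of $\Lambda_j$ that meet at a middle spin. The system is $\Lambda_n$, with $L=2^n$, so each end spin has $b^n=L^{d-1}$ bonds. The left end is held fixed. The barrier $B_L$ is the smallest peak energy of a path between the ground states for the two values of the right end, measured from the higher of the two.

Given the values $s,s'$ of its ends, a copy of $\Lambda_j$ has an almost surely unique ground state, which we call \emph{relaxed}. Its energy has the form $E^0-Kss'$. We call the energy of any state of this copy, minus $E^0$, its \emph{level}. Let $K$ and $K'$ belong to the left and right copies in a bridge. Minimizing over the middle spins gives the usual recursion \cite{bm}
\begin{equation}
K_{j+1}=\sum_{\rm bridges}{\rm sign}(KK')\min(|K|,|K'|).
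\end{equation}
It also shows that the level of $\Lambda_{j+1}$ is the sum of the levels of its $2b$ copies plus $\sum_{\rm bridges}\max(|K|,|K'|)$.

We say that a copy is \emph{released} at its right end if it minimizes the energy with the bonds at that end deleted. Write this minimum as $E^0+U$. It does not depend on $s$, by spin-flip symmetry. With the bonds restored, the released state has level $U-hs'$, where $h$ is the local field on the right end. Release at the left end is defined in the same way.

In the released state of $\Lambda_{j+1}$, each right copy is released, each left copy is relaxed, and each middle spin equals $s\,{\rm sign}K$. Hence $U_0=0$ and
\begin{equation}\label{U}
U_{j+1}=\sum_{\rm bridges}\left[U'+(|K'|-|K|)_+\right],
\end{equation}
where $U'$ belongs to the right copy and $y_+=\max(y,0)$. Define
\begin{equation}\label{cd}
c_d=\sum_{i=0}^\infty b^{-i}\,\overline{(|K_i'|-|K_i|)_+}\,,
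\end{equation}
where $K_i$ and $K_i'$ are independent renormalized bonds of generation $i$. The first term is $2/\sqrt\pi-\sqrt{2/\pi}>0.33$.

We need bounds on the fluctuations, for which we use the sixth-moment norm $\|\cdot\|$. Flipping an end spin of $\Lambda_j$ is equivalent to reversing its $b^j$ bonds, so Eq.~(\ref{conc}) gives $\|K_j\|\le Cb^{j/2}$. In particular the series (\ref{cd}) converges. The released state is independent of the deleted bonds, so $h$ is a centered Gaussian of variance $b^j$.

Unrolling Eq.~(\ref{U}) writes $U_j$ as a sum over $i<j$ of $b^{j-i}$ independent copies of $(|K_i'|-|K_i|)_+$. The norm of a sum of $q$ independent, identically distributed centered variables is at most $C\sqrt q$ times the norm of one of them (the Marcinkiewicz-Zygmund inequality). Each generation $i$ thus contributes a fluctuation of norm at most $Cb^{j/2}$. The mean of $U_j$ differs from $c_db^j$ by $b^j$ times the tail $i\ge j$ of the series, which is also at most $Cb^{j/2}$. So $\|U_j-c_db^j\|\le C(j+1)b^{j/2}$.

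Let $\epsilon_j$ be the largest of $|K|$, $|h|$ and $|U-c_db^j|$ over the $(2b)^{n-j}$ copies of $\Lambda_j$ in $\Lambda_n$ and over both of their ends. Bounding a maximum by a sum of sixth powers, and using $2b\le b^2$, we get
\begin{equation}\label{eps}
\sum_{j=0}^n\overline{\epsilon_j}\le C\sum_{j=0}^n(j+1)\,b^{(n-j)/3+j/2}\le Cn\,b^{n/2}.
\end{equation}

For the lower bound, consider a step at which the right end flips. As in \cite{dm}, the larger of the energies before and after it is at least their mean. That mean is the energy with the bonds at the right end deleted, so its level is at least $U_n$. The higher ground state has level $|K_n|$. Therefore
\begin{equation}\label{low}
B_L\ge U_n-|K_n|\ge c_db^n-2\epsilon_n .
\end{equation}

For the upper bound we claim that, with its ends held fixed, any copy of $\Lambda_j$ can be taken from the relaxed state to either released state, and back, at a level never above $c_db^j+e_j$. Here $e_0=\epsilon_0$ and $e_{j+1}=e_j+5b\epsilon_j$. For $j=0$ there is nothing to flip. By symmetry it suffices to release $\Lambda_{j+1}$ at its right end, which we do in two stages.

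In the first stage we visit in turn the bridges whose middle spin differs from $s\,{\rm sign}K$. In each of them we release the two copies at the middle spin, one after the other, flip that spin, and relax the two copies again. This is possible because a released state does not depend on the spin at which it is released. In the second stage we release the $b$ right copies at the right end, one after the other.

At any moment at most $\max(2,b)=b$ copies are not relaxed, and at most one of these is in transit. Relaxed copies have level at most $\epsilon_j$, released ones at most $c_db^j+2\epsilon_j$, and the one in transit at most $c_db^j+e_j$. The level of $\Lambda_{j+1}$ is then at most $c_db^{j+1}+e_j+4b\epsilon_j+b\epsilon_j$, which proves the claim.

Finally, release $\Lambda_n$ at its right end, flip that spin, and relax. This gives $B_L\le c_db^n+e_n$. Together with Eqs.~(\ref{eps}) and (\ref{low}), it proves Eq.~(\ref{mainMK}).

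We close by comparing these results with earlier ones. On the MK lattice, the exponent $d-1$ and the averaging step in Eq.~(\ref{low}) are due to Drossel and Moore \cite{dm}. What is added here is the exact coefficient, a path that attains it, and the error bound. Their lower bound on the coefficient is $0.091$ in $d=3$ and tends to $0.3305$ as $d\to\infty$. The latter number is the first term of Eq.~(\ref{cd}), and the remaining terms are $O(b^{-1/2})$, so their bound becomes exact in that limit. The calculation of Ref.~\cite{bh} replaces whole sublattices by renormalized bonds, which amounts to dropping $U'$ from Eq.~(\ref{U}). It keeps only the contribution of the largest scale, of order $L^\theta$. Since $\|K_n\|\le CL^{(d-1)/2}$, that lower bound is never attained.

On the square lattice, Eq.~(\ref{main}) excludes both $\psi=d-1$ and the value conjectured in \cite{mg}, and it lies below the numerical upper estimate of \cite{ahm}. Equation~(\ref{mainT}) improves the general estimate of $\ln t_{\rm rel}$, which is linear in $L$ for bounded couplings \cite{mart}. Some assumption on the couplings is needed, since particular patterns of frustration do give exponentially slow mixing \cite{gr}. The MK lattice is also planar, but its coordination numbers are unbounded, and the cost of flipping its highly connected spins is what makes $\psi=d-1$ there.

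Recursive sweeps through optimal walls were used for directed lines in \cite{mdk}, and numerically for spin glasses in \cite{ahm}. Our cutting step adapts the shortcut and Sperner arguments used for planar separators \cite{ast,duj}. The new ingredients are that it works for arbitrary crossing paths, which bonds of both signs force upon us, and that the walls it produces can be decoded from replicas at $T>0$.

We have not determined $\psi$ on the square lattice, and the method does not reach the cubic lattice. Equation~(\ref{depth}) does show that a planar barrier exceeds the largest defect-pair energy, or the largest bond, by at most a logarithmic factor. The power $1/2$ enters only through Eq.~(\ref{conc}), so any better bound on $D$ carries over to $\psi$. In particular, the numerical value $\theta\approx-0.29$ \cite{hm} suggests that $D$ grows more slowly than any power of $L$. We have not proved this. If it is true, then $\psi=0$, the picture of a nearly size-independent barrier in \cite{bh} is correct in two dimensions, and the lower estimate $0.25$ of \cite{ahm} is a finite-size effect.

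\begin{thebibliography}{99}
\bibitem{fh} D.S. Fisher and D.A. Huse, Phys. Rev. B \textbf{38}, 373 and 386 (1988).
\bibitem{dm} B. Drossel and M.A. Moore, Phys. Rev. B \textbf{70}, 064412 (2004).
\bibitem{bh} A. Bhattacharyay, arXiv:cond-mat/0505516 (2005).
\bibitem{gcb} T.R. Gawron, M. Cieplak, and J.R. Banavar, J. Phys. A \textbf{24}, L127 (1991).
\bibitem{ahm} C. Amoruso, A.K. Hartmann, and M.A. Moore, Phys. Rev. B \textbf{73}, 184405 (2006); arXiv:cond-mat/0502201.
\bibitem{mg} C. Monthus and T. Garel, J. Phys. A \textbf{41}, 115002 (2008); arXiv:0712.3358.
\bibitem{bieche} I. Bieche, R. Maynard, R. Rammal, and J.P. Uhry, J. Phys. A \textbf{13}, 2553 (1980).
\bibitem{js} M. Jerrum and A. Sinclair, SIAM J. Comput. \textbf{18}, 1149 (1989); \textbf{22}, 1087 (1993).
\bibitem{worm} A. Collevecchio, T.M. Garoni, T. Hyndman, and D. Tokarev, arXiv:1409.4484 (2014).
\bibitem{hs} R. Holley and D. Stroock, Commun. Math. Phys. \textbf{115}, 553 (1988).
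\bibitem{aw} M. Aizenman and J. Wehr, Commun. Math. Phys. \textbf{130}, 489 (1990).
\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013), Theorems 5.6 and 6.2.
\bibitem{bm} A.J. Bray and M.A. Moore, J. Phys. C \textbf{17}, L463 (1984).
\bibitem{mart} F. Martinelli, \emph{Lectures on Glauber dynamics for discrete spin models}, in Lecture Notes in Mathematics \textbf{1717} (Springer, 1999).
\bibitem{gr} D. Gillman and D. Randall, arXiv:2605.25323 (2026).
\bibitem{mdk} L.V. Mikheev, B. Drossel, and M. Kardar, Phys. Rev. Lett. \textbf{75}, 1170 (1995).
\bibitem{ast} N. Alon, P. Seymour, and R. Thomas, SIAM J. Discrete Math. \textbf{7}, 184 (1994).
\bibitem{duj} V. Dujmovi\'c, G. Joret, P. Micek, P. Morin, T. Ueckerdt, and D.R. Wood, J. ACM \textbf{67}, 22 (2020).
\bibitem{hm} A.K. Hartmann and M.A. Moore, Phys. Rev. Lett. \textbf{90}, 127201 (2003).
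\end{thebibliography}

\end{document}
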